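\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{standing}[theorem]{Standing Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\N}{\mathbf N}
\newcommand{\G}{\mathcal G}
\newcommand{\gap}{\textsc{gap}}
\newcommand{\out}{^{\mathrm{out}}}
\newcommand{\inn}{^{\mathrm{in}}}
\newcommand{\fix}{\medskip\noindent$\blacktriangleright$\quad}

\begin{document}

\begin{center}
\bf EXISTENCE OF QUASI-INVARIANT MEASURES FOR\\[2pt]
GENERALIZED APPROXIMATELY PROPER AND\\[2pt]
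COUNTABLE BOREL EQUIVALENCE RELATIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We give necessary and sufficient conditions for the Radon-Nikodym problem on a generalized approximately proper equivalence relation to have a solution, either finite or Radon. More generally, we show that a Borel cocycle on a countable Borel equivalence relation has no quasi-invariant probability measure if and only if there is a finite-to-one Borel map which, on each class, uniformly contracts or uniformly expands mass. This also settles a problem left open by Miller.
\end{quote}

\section{Introduction}

In \cite{BEFR}, Bissacot, Exel, Frausino and Raszeja extended Renault's theory of approximately proper equivalence relations \cite{Ren} so as to cover partially defined local homeomorphisms of a locally compact space $X$. The resulting objects, called \gap s, are unions $R=\bigcup_nR_n$ of proper equivalence relations defined on a decreasing sequence of open sets $U_n$. A potential determines a cocycle $D$ on $R$, and the Radon-Nikodym problem asks for the measures on $X$ which are quasi-invariant with derivative $D$.

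They characterize the finite solutions by means of a sequence $\{Q_n\}_n$ of conditional expectations \cite[6.8 and 6.16]{BEFR}, and they reduce the existence question to a certain invariant set $W_\infty$. There they find a solution provided $W_\infty$ contains a nonempty, compact, invariant subset on which the reciprocals of the partition functions are continuous \cite[7.7]{BEFR}. The general existence question is left open, and so is the characterization of infinite solutions.

The purpose of this paper is to settle both questions. We extend the characterization to all $\sigma$-finite measures in \eqref{Charac}, and we answer the existence question in two ways.

The first answer is a formula. For every compact set $K\subseteq W_\infty$, invariant or not, we show in \eqref{MaxMass} that
\[
\max_\mu\mu(K)=\lim_{n\to\infty}\ \sup_{x\in K}Q_n(1_K)(x),
\]
where $\mu$ ranges over the solutions of total mass at most one. Hence $W_\infty$ carries a solution exactly when this limit is positive for some $K$. A weighted version of the formula decides the existence of Radon solutions. It also follows that the continuity assumption in \cite[7.7]{BEFR} is unnecessary, and that $X$ has a nonempty compact invariant subset if and only if \emph{every} potential admits a quasi-invariant probability measure.

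The second answer, which is our main result, describes the obstruction. Given a Borel map $\varphi:X\to X$ with graph in $R$, let
\[
L_\varphi(y)=\sum_{x\in\varphi^{-1}(y)}D(x,y),
\]
which is the image of the constant function 1 under the Ruelle operator of $\varphi$. Every solution $\mu$ satisfies $\int_YL_\varphi\,d\mu=\mu(Y)$, for all invariant Borel sets $Y$. So there is no nonzero finite solution if, on each equivalence class, either
\[
L_\varphi\le \tfrac12\ \text{ throughout the class},\qquad\text{or}\qquad L_\varphi\ge2\ \text{ throughout the class}.
\]
In \eqref{Main} we prove the converse: \emph{whenever there is no quasi-invariant probability measure, there is such a map $\varphi$, and it may be chosen finite-to-one}. This holds for every Borel cocycle on every countable Borel equivalence relation, and in particular on $W_\infty$. Even for \gap s, neither of the two inequalities may be omitted, and the fibers of $\varphi$ cannot be required to have bounded size. The corresponding statements for Radon measures and for \'etale groupoids are \eqref{MainInfinite} and \eqref{Groupoid}.

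The closest earlier results come from descriptive set theory. For $D=1$, Nadkarni \cite{Nad}, and Becker and Kechris \cite{BK}, proved that compressibility is the only obstruction to an invariant probability measure. Miller gave a characterization for general cocycles in \cite{Mil1}, and simpler ones in \cite{Mil2}. For a \emph{coboundary}, he showed that the only obstruction is a finite-to-one Borel compression of the quotient of $D$ by a finite Borel subequivalence relation \cite[Theorem 1]{Mil2}. For a general cocycle he obtained a weaker kind of compression, in which the inequality $L_\varphi\le1$ holds only on average over the classes of a finite subrelation \cite[Theorem 2]{Mil2}. In the introduction to \cite{Mil2} he leaves open whether the first of these theorems holds for all cocycles. We show in \eqref{MillerProblem} that it does.

Our proofs use Nadkarni's theorem but not Miller's. From \cite{Nad,Mil2} we do borrow the method of working modulo a $\sigma$-ideal of invariant sets, and from \cite{Mil2} that of treating coboundaries separately. The new step is the passage, in Section \ref{UnbSect}, from a transport of mass which splits points to an actual map. The limit argument of Section \ref{MassSect} is a variant of the usual construction of Gibbs measures (see \cite[Chapter 4]{Geo} and \cite[7.7]{BEFR}).

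\section{Gaps and $\sigma$-finite quasi-invariant measures}

We begin with a definition of quasi-invariance which involves no topology. The facts we need about countable Borel equivalence relations are collected in the Appendix.

\begin{definition}\label{DefQI}
Let $R$ be a countable Borel equivalence relation on a standard Borel space $X$, and let $D:R\to(0,\infty)$ be a Borel cocycle, so that $D(x,z)=D(x,y)D(y,z)$. For each Borel function $F:R\to[0,\infty]$, put
\[
F\out(x)=\sum_{y\in R(x)}F(x,y),\qquad F\inn(y)=\sum_{x\in R(y)}F(x,y)D(x,y).
\]
A $\sigma$-finite measure $\mu$ on $X$ is \emph{$D$-quasi-invariant}, or just \emph{quasi-invariant}, if for all such $F$,
\begin{equation}\label{QI}
\int_XF\out\,d\mu=\int_XF\inn\,d\mu .
\end{equation}
\end{definition}

We think of $D(x,y)$ as the mass of $x$, measured in units of the mass of $y$. It thus makes sense to compare the masses of two subsets of the same class, or to say that one of them has finite mass. A set is \emph{complete} if it meets every class. A measure \emph{lives in} $Y$ if it vanishes on $X\setminus Y$.

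\begin{standing}
In this section and the next, $X$ is a locally compact, second countable, metrizable space, equipped with a \gap\ and a potential \cite[5.1 and 6.1]{BEFR}.
\end{standing}

This means that we are given open sets $X=U_0\supseteq U_1\supseteq\cdots$, and an equivalence relation $R_n$ on each $U_n$, such that $R_0$ is the diagonal and
\[
R_n\cap(U_n\times U_m)\subseteq R_m,\qquad n\le m.
\]
Each $R_n$ is \emph{proper}, that is, the quotient map is a local homeomorphism onto a Hausdorff space. The potential is a sequence of continuous functions $k_n:U_n\to\mathbf R$, $n\geq1$, such that $k_n(x)=k_n(y)$ for $(x,y)\in R_{n-1}\cap R_n$.

By \cite[Sections 5--7]{BEFR}, $R=\bigcup_nR_n$ is an \'etale equivalence relation in which each $R_n$ is open, and each $U_n$ is $R$-invariant. Setting $\rho_n=\exp(k_1+\cdots+k_n)$, there is a continuous cocycle $D$ on $R$ given on $R_n$ by $D(x,y)=\rho_n(x)/\rho_n(y)$. The partition functions are $\zeta_n(x)=\sum_{y\in R_n(x)}\rho_n(y)$, and $W_\infty$ is the invariant Borel set of points of $\bigcap_nU_n$ at which all of them are finite.

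If $F\in C_c^+(R)$, then $F\out$ and $F\inn$ lie in $C_c(X)$. When $\mu$ is Radon, both sides of \eqref{QI} therefore define Radon measures on $R$, and it suffices to check \eqref{QI} on $C_c^+(R)$. For Radon measures our definition thus agrees with \cite[4.9]{BEFR}.

It is convenient to replace $R_n$ by
\[
S_n=R_0\cup R_1\cup\cdots\cup R_n .
\]
If $j$ is the largest index such that $j\le n$ and $x\in U_j$, then $S_n(x)=R_j(x)$. So the $S_n$ are equivalence relations on the whole of $X$, and they form an increasing open cover of $R$.

\begin{definition}
Let $g:X\to(0,\infty)$ be Borel. For each Borel function $f:X\to[0,\infty]$, put
\[
\Sigma_n(f)(x)=\sum_{y\in S_n(x)}f(y)D(y,x),\qquad Q_n^g(f)=\frac{\Sigma_n(f)}{\Sigma_n(g)},
\]
where a fraction with infinite denominator is taken to be zero. We write $\nu^g_{n,x}$ for the measure $f\mapsto Q_n^g(f)(x)$.
\end{definition}

On $U_n$ the function $Q^1_n(f)$ coincides with the function $Q_n(f)$ of \cite[6.9]{BEFR}. The measure $\nu^g_{n,x}$ depends only on the class $S_n(x)$. Unless it is zero, it gives $g$ integral one, and its atoms are proportional to $D(y,x)$, for $y\in S_n(x)$. By the cocycle identity it is quasi-invariant for $S_n$, meaning that it satisfies \eqref{QI} whenever $F$ vanishes off $S_n$.

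Every $\sigma$-finite measure integrates some strictly positive function, so the following result applies to all of them.

\begin{theorem}\label{Charac}
Let $\mu$ be a measure on $X$, and let $g:X\to(0,\infty)$ be Borel and $\mu$-integrable. Then $\mu$ is quasi-invariant for $S_n$ if and only if
\begin{equation}\label{DLR}
\int_Xf\,d\mu=\int_XQ^g_n(f)\,g\,d\mu,\qquad\text{for all Borel }f\ge0 .
\end{equation}
Consequently $\mu$ is $D$-quasi-invariant if and only if \eqref{DLR} holds for every $n$.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is quasi-invariant for $S_n$. If $B$ is a Borel set meeting each $S_n$-class at most once, then \eqref{QI}, applied to $F(x,y)=1_{S_n}(x,y)g(x)1_B(y)$, gives
\[
\int_B\Sigma_n(g)\,d\mu\le\int_Xg\,d\mu<\infty .
\]
Since the $R_j$ are proper, countably many such sets cover $X$. So $\Sigma_n(g)$ is finite almost everywhere. Now take
\[
F(x,y)=1_{S_n}(x,y)\,\frac{f(x)g(y)}{\Sigma_n(g)(y)} .
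\]
Then $F\inn=Q_n^g(f)g$. Since $\Sigma_n(g)(y)=\Sigma_n(g)(x)D(x,y)$ on $S_n$, we also have that $F\out=f$ wherever $\Sigma_n(g)$ is finite. This proves \eqref{DLR}.

Conversely, \eqref{DLR} says that $\mu=\int\nu^g_{n,x}\,g(x)\,d\mu(x)$, so $\mu$ inherits \eqref{QI} from the $\nu_{n,x}^g$, for every $F$ vanishing off $S_n$. The last assertion follows by monotone convergence.
\end{proof}

\begin{remark}
The weight $g$ is needed for infinite measures. Let $X=\N$, let $R_n=X\times X$ for $n\ge1$, and take the zero potential. The counting measure is quasi-invariant, although $Q_1=0$. On the other hand, every infinite measure with full support satisfies the identities of \cite[9.6]{BEFR}, so these do not imply quasi-invariance. For Markov shifts, infinite DLR measures were studied in \cite{BBE}, under the requirement that they be $\sigma$-finite on each of the conditioning $\sigma$-algebras.
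\end{remark}

\section{The mass of a compact set}\label{MassSect}

Given a continuous function $g:X\to(0,\infty)$ and a nonempty compact set $K\subseteq X$, define
\[
\alpha_n^g(K)=\sup_{x\in K}Q^g_n(1_K)(x).
\]
This is at most $1/\min_Kg$. It does not change if the supremum is taken over all of $X$, because $Q^g_n(1_K)$ is constant on $S_n$-classes and vanishes on those which miss $K$.

\begin{theorem}\label{MaxMass}
The sequence $\{\alpha^g_n(K)\}_n$ is non-increasing, and
\[
\lim_{n\to\infty}\alpha_n^g(K)=\max\Big\{\mu(K):\mu\text{ is $D$-quasi-invariant},\ \int_Xg\,d\mu\le1\Big\}.
\]
\end{theorem}

\begin{proof}
If $\mu$ is quasi-invariant for $S_n$ and $\int g\,d\mu\le1$, then $\mu(K)\le\alpha_n^g(K)$ by \eqref{DLR}. Taking $\mu=\nu^g_{n+1,x}$, we see that the sequence is non-increasing. Its limit $\alpha$ is moreover an upper bound for the set in the statement.

Choose points $x_n$ such that the measures $\mu_n=\nu^g_{n,x_n}$ satisfy $\mu_n(K)\to\alpha$. Since $\int g\,d\mu_n\le1$, these measures are uniformly bounded on each compact set. So a subsequence converges, pointwise on $C_c(X)$, to a Radon measure $\mu$. Approximating $g$ from below and $1_K$ from above by functions in $C_c^+(X)$, we get $\int g\,d\mu\le1$ and $\mu(K)\ge\alpha$.

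Finally let $F\in C_c^+(R)$. Its support lies in some $S_m$, so $\mu_n$ satisfies \eqref{QI} for all $n\ge m$. As $F\out$ and $F\inn$ lie in $C_c(X)$, the identity passes to the limit. Hence $\mu$ is quasi-invariant.
\end{proof}

The limit was taken in \eqref{QI} rather than in \eqref{DLR}, which is why the partition functions need not be continuous.

\begin{corollary}\label{Criterion}
Let $Y\subseteq X$ be an invariant Borel set, for instance $W_\infty$.
\begin{enumerate}
\item There is a quasi-invariant probability measure living in $Y$ if and only if $\inf_n\alpha^1_n(K)>0$, for some compact set $K\subseteq Y$.
\item There is a nonzero quasi-invariant Radon measure on $X$ living in $Y$ if and only if $\inf_n\alpha^g_n(K)>0$, for some compact set $K\subseteq Y$ and some continuous $g:X\to(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the infimum is positive and $\mu$ attains the maximum in \eqref{MaxMass}, then $1_Y\mu$ is a nonzero quasi-invariant Radon measure, which is finite when $g=1$. Conversely, a nonzero Radon measure $\mu$ living in $Y$ charges some compact subset of $Y$, by regularity. It also satisfies $\int g\,d\mu\le1$ for some continuous $g>0$, and we may take $g=1$ if $\mu$ is a probability measure. Now apply \eqref{MaxMass}.
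\end{proof}

We can now say exactly what is gained from a compact invariant set.

\begin{corollary}\label{AllPotentials}
For a \gap\ on $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a nonempty, compact, invariant subset $K$,
\item every potential admits a quasi-invariant probability measure on $X$.
\end{enumerate}
In this case the measure may be chosen to live in $K$.
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii). Since the $U_j$ decrease, there is an $x\in K$ such that every $U_j$ containing $x$ contains $K$. Each $S_n(x)$ equals some $R_j(x)$. This set is closed and discrete in $U_j$, and it is contained in the compact set $K\subseteq U_j$, so it is finite. Therefore $Q^1_n(1_K)(x)=1$ for all $n$, and \eqref{MaxMass} gives a quasi-invariant probability measure living in $K$.

(ii) $\Rightarrow$ (i). Suppose that (i) fails. As $R$ is \'etale, the closure of a class is invariant, so no class is relatively compact. Write $X=\bigcup_jK_j$, where $K_j$ is compact and $K_j\subseteq\operatorname{int}(K_{j+1})$. Every point of $K_j$ is equivalent to a point outside $K_j$. So $K_j$ is covered by the sources of finitely many open bisections, say $N_j$ of them, whose ranges miss $K_j$. Every invariant measure $\nu$ then satisfies
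\[
\nu(K_j)\le N_j\,\nu(X\setminus K_j).
\]
The sets $X\setminus K_j$ form a locally finite family, so there is a continuous function $w\ge1$ such that $w\ge jN_j$ off $K_j$, for all $j$. Take $k_1=\log w$ on $U_1$, and $k_n=0$ for $n\ge2$, so that $D(x,y)=w(x)/w(y)$. If $\mu$ were a quasi-invariant probability measure, then $\nu=w^{-1}\mu$ would be invariant, and
\[
j\,\nu(K_j)\le\int_{X\setminus K_j}w\,d\nu\le1,\qquad\text{for all }j .
\]
This forces $\nu=0$, a contradiction.
\end{proof}

\section{Transport of functions}

The set $W_\infty$ need not be locally compact, and topology will play no role in our description of the obstruction.

\fix Until the end of Section \ref{InfSect}, $R$ is any countable Borel equivalence relation on a standard Borel space $X$, and $D$ is any Borel cocycle on $R$. We fix Borel bijections $\gamma_0,\gamma_1,\ldots$ of $X$ as in \eqref{FM}. In the present section all functions on $X$ are Borel and take values in $[0,\infty)$.

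\begin{definition}
We write $f\preceq g$ if there is a Borel function $F:R\to[0,\infty)$ such that $F\out=f$ and $F\inn\le g$. For an invariant Borel set $A$, we say that $f\preceq g$ \emph{on} $A$ if $1_Af\preceq1_Ag$.
\end{definition}

If $f\preceq g$, then $\int f\,d\mu\le\int g\,d\mu$ for every quasi-invariant $\mu$. The relation $\preceq$ is implied by $\le$, and it is preserved by convergent sums and by multiplication by invariant functions. It is also transitive, because if $F$ and $G$ witness $f\preceq g$ and $g\preceq h$, then
\[
(x,z)\mapsto\sum_{y\in R(x),\ g(y)>0}\frac{F(x,y)G(y,z)}{g(y)}
\]
witnesses $f\preceq h$. Finally, if $F\out=f$ and $F\inn=g$, then $g\preceq f$ as well, a witness being $(y,x)\mapsto F(x,y)D(x,y)$.

\begin{lemma}\label{Compare}
Given $f$ and $g$, there is an invariant Borel set $A$ such that $f\preceq g$ on $A$, and $g\preceq f$ on $X\setminus A$.
\end{lemma}

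\begin{proof}
Starting from $f_0=f$ and $g_0=g$, define
\begin{gather*}
a_n(x)=\min\big\{f_n(x),\ g_n(\gamma_nx)D(\gamma_nx,x)\big\},\\
f_{n+1}(x)=f_n(x)-a_n(x),\qquad g_{n+1}(\gamma_nx)=g_n(\gamma_nx)-a_n(x)D(x,\gamma_nx).
\end{gather*}
Let $f_\infty$ and $g_\infty$ be the decreasing limits. For all $n$ and $x$, one of $f_{n+1}(x)$ and $g_{n+1}(\gamma_nx)$ is zero. So on each class one of $f_\infty$ and $g_\infty$ vanishes identically. The function $F(x,y)=\sum_{n:\,\gamma_nx=y}a_n(x)$ satisfies $F\out=f-f_\infty$ and $F\inn=g-g_\infty$. We may therefore take $A$ to be the union of the classes on which $f_\infty$ vanishes.
\end{proof}

The next result is a fractional form of the theorems of Nadkarni and Miller, and we claim no novelty for it. The proof follows Nadkarni's construction of a measure \cite{Nad}, which becomes short once points may be split.

\begin{proposition}\label{Fractional}
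If there is no quasi-invariant probability measure on $X$, then $1\preceq\varepsilon$, for every constant $\varepsilon>0$.
\end{proposition}

\begin{proof}
Call an invariant Borel set \emph{small} if $1\preceq\frac12$ on it. Invariant Borel subsets of small sets are small, and so are countable unions of small sets. By transitivity it suffices to prove that $X$ is small. We first note that, for invariant functions $a$ and $b$,
\begin{equation}\label{Cancel}
a\preceq b\quad\Longrightarrow\quad a\le b\text{ off a small set}.
\end{equation}
Indeed, for each rational $\lambda\in(0,1)$, division by $a$ shows that $1\preceq\lambda$ on $\{a>0,\ b\le\lambda a\}$. By iteration this set is small.

Let $f$ be bounded. For each rational $q>0$, use \eqref{Compare} to choose an invariant Borel set $A_q$ such that $f\preceq q$ on $A_q$, and $q\preceq f$ on its complement. Take $A_q=X$ when $q\ge\sup f$. The function $m(f)(x)=\inf\{q:x\in A_q\}$ is invariant and bounded. Given $\delta>0$, each $x$ lies in some $A_q$ with $q<m(f)(x)+\delta$, and in no $A_q$ with $q<m(f)(x)$. Splitting $X$ into countably many invariant Borel sets accordingly, we get
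\begin{equation}\label{Sandwich}
(m(f)-\delta)^+\preceq f\preceq m(f)+\delta .
\end{equation}

We claim that each of the following holds off a small set, which may depend on the bounded functions involved:
\begin{enumerate}
\item[(a)] $m(1)=1$,
\item[(b)] $m(f)\le m(g)$, if $f\preceq g$,
\item[(c)] $m(f)=\sum_nc_nm(f_n)$, if $f=\sum_nc_nf_n$, with constants $c_n\ge0$.
\end{enumerate}
The first two are immediate from \eqref{Cancel} and \eqref{Sandwich}. For (c), choose $\delta_n>0$ with $\sum_nc_n\delta_n\le\delta$. For every $N$ we have
\[
\sum_{n\le N}c_n(m(f_n)-\delta_n)^+\preceq f\preceq m(f)+\delta ,
\]
so $\sum_nc_nm(f_n)\le m(f)+2\delta$ off a small set. On the complement of that set the series converges, and
\[
(m(f)-\delta)^+\preceq f\preceq\sum_nc_n(m(f_n)+\delta_n).
\]
Applying \eqref{Cancel} again, and letting $\delta\to0$ along a sequence, we obtain (c).

We may assume that $X$ is a Borel subset of the Cantor set $C$. For all $x$ off a single small set, $B\mapsto m(1_{B\cap X})(x)$ is a finitely additive probability on the countable algebra of clopen subsets of $C$. It therefore extends to a Borel probability measure $\mu_x$ on $C$. By (a) and (c), the Borel sets $B\subseteq C$ for which
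\[
\mu_x(B)=m(1_{B\cap X})(x),\quad\text{for all $x$ off a small set},
\]
form a Dynkin system. Hence every Borel set has this property. In particular $\mu_x(X)=1$ off a small set. By (c), for each bounded $f$ we also have that $\int_X f\,d\mu_x=m(f)(x)$ off a small set.

Given $n,k\in\N$ and a clopen set $V\subseteq C$, let $B=\{z\in V\cap X:D(\gamma_nz,z)\le k\}$, and let $F$ be the characteristic function of $\{(\gamma_nz,z):z\in B\}$. The bounded functions $F\out=1_{\gamma_nB}$ and $F\inn(z)=1_B(z)D(\gamma_nz,z)$ are related by $\preceq$ in both directions. So (b) gives
\begin{equation}\label{Gen}
\mu_x(\gamma_nB)=\int_BD(\gamma_nz,z)\,d\mu_x(z),
\end{equation}
for all $x$ off a small set.

If $X$ were not small, some $x$ would satisfy $\mu_x(X)=1$, as well as \eqref{Gen} for all of the countably many triples $(n,k,V)$. For fixed $n$ and $k$ both sides are finite measures in $V$, so the identity would hold for all Borel $V$. Letting $k\to\infty$, we would get \eqref{Gen} for all Borel $B\subseteq X$. By (\ref{Extend}.i), $\mu_x$ would then be a quasi-invariant probability measure, contrary to the hypothesis.
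\end{proof}

\section{Unbalanced maps}\label{UnbSect}

\begin{definition}
An \emph{inner map} is a Borel map $\varphi$ from a Borel subset of $X$ to $X$, whose graph is contained in $R$. Its \emph{load} is the function
\[
L_\varphi(y)=\sum_{x\in\varphi^{-1}(y)}D(x,y),\qquad y\in X .
\]
An inner map $\varphi:X\to X$ is \emph{unbalanced} if it is finite-to-one and, for each class, either $L_\varphi\le\frac12$ throughout that class, or $L_\varphi\ge2$ throughout that class.
\end{definition}

Applying \eqref{QI} to the graph of an inner map $\varphi$, we find that every quasi-invariant $\mu$ satisfies
\begin{equation}\label{Load}
\int_XL_\varphi\,d\mu=\mu(\operatorname{dom}\varphi).
\end{equation}

Let $\mathcal J$ be the collection of all invariant Borel sets $Y$ such that $R|_Y$ admits an unbalanced map. It is closed under invariant Borel subsets and countable unions. So, in proving that $X\in\mathcal J$, we may treat countably many invariant Borel pieces separately. The next three lemmas deal with the pieces which will arise.

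\begin{lemma}\label{Expand}
Each of the following implies that $X\in\mathcal J$:
\begin{enumerate}
\item there is an inner map $\psi$ such that $L_\psi>2$ everywhere,
\item there is an inner map $\pi$ such that $\{L_\pi=\infty\}$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Enumerate each fiber $\psi^{-1}(y)$, and keep the shortest initial segment over which the sum of $D(\cdot,y)$ is at least 2. Let $\varphi=\psi$ on the points which were kept, and let $\varphi$ fix all other points. Then $\varphi$ is finite-to-one and $L_\varphi\ge2$.

Assume (ii), and let $p$ be an inner retraction of $X$ onto $B=\{L_\pi=\infty\}$. For each $b\in B$, enumerate $p^{-1}(b)$ as a finite or infinite sequence $x_0,x_1,\ldots$, and enumerate $\pi^{-1}(b)$ as well. The latter has infinite mass. So we may cut from it consecutive finite blocks, the $j$-th being the shortest one whose mass exceeds twice that of $x_j$. Sending the $j$-th block to $x_j$, we get a map as in (i).
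\end{proof}

\begin{lemma}\label{Contract}
Let $B$ be a complete Borel set, and let $\theta:B\to B$ be an inner map with $L_\theta\le\frac14$. Then $X\in\mathcal J$.
\end{lemma}

\begin{proof}
We first pass from $B$ to $X$. By the cocycle identity, $L_{\theta^n}\le4^{-n}$ for all $n\geq0$. Let $p:X\to B$ be an inner retraction, and let $j:X\to\N$ be a Borel function which is injective on each fiber of $p$. Let $n(x)$ be the least $n\ge0$ such that $D(x,p(x))\le2^{n-j(x)-4}$, and put $\psi(x)=\theta^{n(x)}(p(x))$. Since $x$ is determined by $p(x)$ and $j(x)$, we have
\[
L_\psi(y)\le\sum_{n,j\ge0}\ \sum_{b\in\theta^{-n}(y)}2^{n-j-4}D(b,y)\le\sum_{n,j\ge0}2^{-n-j-4}=\tfrac14 .
\]

We next get rid of the infinite fibers. Enumerate each of them as $\psi^{-1}(y)=\{x_0,x_1,\ldots\}$. This set has finite mass, so we may choose $i_0<i_1<\cdots$, each as small as possible, such that
\[
\sum_{i\ge i_k}D(x_i,x_k)\le\tfrac14 .
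\]
Put $\varphi(x_i)=x_k$ for $i_k\le i<i_{k+1}$, and let $\varphi=\psi$ at all other points of $X$. For any $z$, the set $\varphi^{-1}(z)$ consists of a finite subset of $\psi^{-1}(z)$, together with at most one finite block from the fiber of $\psi$ containing $z$. Each part contributes at most $\frac14$ to $L_\varphi(z)$. So $\varphi$ is finite-to-one and $L_\varphi\le\frac12$.
\end{proof}

\begin{lemma}\label{Cobound}
Suppose that $D(x,y)=w(x)/w(y)$, for some Borel function $w:X\to(0,\infty)$. If there is no quasi-invariant probability measure, then $X\in\mathcal J$.
\end{lemma}

\begin{proof}
Starting from the empty map, we build an inner map in stages $k=1,2,\ldots$, each of which consists of steps $n=0,1,\ldots$. At step $n$ of stage $k$, we consider all points $x$ with $w(x)\le k$ at which the map is not yet defined. We send such an $x$ to $\gamma_nx$ if the current load at $\gamma_nx$, increased by $D(x,\gamma_nx)$, is at most $\frac14$. Since $\gamma_n$ is injective, the load never exceeds $\frac14$.

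Let $\psi_k$ be the map obtained at the end of stage $k$, and let $Y_k$ be the saturation of $\{w\le k\}\setminus\operatorname{dom}\psi_k$. On $X\setminus\bigcup_kY_k$ the map $\bigcup_k\psi_k$ is everywhere defined, so this set lies in $\mathcal J$ by \eqref{Contract}. We may therefore assume that $X=Y_k$, for some $k$.

Put $c=8k$ and $B=\{w\le c\}$. For every $y$ there is an $x\in R(y)\setminus\operatorname{dom}\psi_k$ with $w(x)\le k$. In particular $B$ is complete. Since $x$ could not be sent to $y$, we have that $L_{\psi_k}(y)+D(x,y)>\frac14$. If $y\notin B$, then $D(x,y)<\frac18$, whence $L_{\psi_k}(y)>\frac18$. As $\operatorname{dom}\psi_k\subseteq B$, it follows from \eqref{Load} that every quasi-invariant $\mu$ satisfies
\begin{equation}\label{Nine}
\mu(X)\le9\,\mu(B).
\end{equation}

Use \eqref{Maximal} to choose a maximal disjoint Borel family of finite sets $P\subseteq B$, each contained in a single class, such that
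\[
c\le\sum_{x\in P}w(x)\le2c .
\]
Let $B'$ be the part of $B$ left uncovered. The sum of $w$ over the points of $B'$ in any one class is at most $c$, for otherwise its first partial sum to reach $c$ would contradict maximality. A class meeting $B'$ therefore contains a finite, nonempty set of heaviest points of $B'$. Send the whole class to the least of them, in some Borel linear order on $X$. The load at this point is infinite, because a class of finite mass would carry a quasi-invariant probability measure. By (\ref{Expand}.ii) the saturation of $B'$ lies in $\mathcal J$, so we may assume that $B'=\emptyset$.

Let $\tau:B\to B$ send each $P$ in the family to its least point, and let $T=\tau(B)$. Suppose that $R|_T$ has an invariant probability measure $\nu$. Then $w\nu$ is $D$-quasi-invariant for $R|_T$, so it extends by (\ref{Extend}.iii) to a quasi-invariant measure $\mu$ on $X$. By \eqref{Load},
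\[
\mu(B)=\int_TL_\tau\,w\,d\nu\in[c,2c].
\]
Thus $\mu$ is nonzero, and it is finite by \eqref{Nine}, contrary to the hypothesis.

Nadkarni's Theorem \eqref{Nadkarni} now gives an injective inner map $\theta:T\to T$ such that $T_0=T\setminus\theta(T)$ is complete. The sets $\theta^n(T_0)$ are pairwise disjoint. So we may define $\pi(x)=t$ whenever $\tau(x)=\theta^n(t)$, with $t\in T_0$ and $n\in\N$. For $t\in T_0$ we get $L_\pi(t)\ge\sum_nc/w(t)=\infty$, and (\ref{Expand}.ii) applies.
\end{proof}

We are now ready for the main result. The idea is to regard each edge of the transport given by \eqref{Fractional} as a container, and to fill the containers with whole points. If the points run out we get a contraction, and if the containers run out we get an expansion. If neither runs out, the unused points and containers put us in the situation of \eqref{Contract} or \eqref{Cobound}.

\begin{theorem}\label{Main}
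Let $D$ be a Borel cocycle on a countable Borel equivalence relation $R$ over a standard Borel space $X$. Then exactly one of the following holds:
\begin{enumerate}
\item there is a $D$-quasi-invariant probability measure on $X$,
\item there is an unbalanced map $\varphi:X\to X$.
\end{enumerate}
In particular, given a \gap\ and a potential, there is a quasi-invariant probability measure living in $W_\infty$ if and only if $W_\infty$ admits no unbalanced map.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is as in (i) and $\varphi$ is as in (ii). The set $Y=\{L_\varphi\le\frac12\}$ is invariant and Borel. Applying \eqref{Load} to the restrictions of $\varphi$ to $Y$ and to $X\setminus Y$, we get $\mu(Y)\le\frac12\mu(Y)$ and $\mu(X\setminus Y)\ge2\mu(X\setminus Y)$. So $\mu=0$, which is absurd.

Now suppose that (i) fails, in which case it also fails on every invariant Borel subset. By \eqref{Fractional} there is a Borel function $F:R\to[0,\infty)$ with
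\[
F\out=1,\qquad F\inn\le\tfrac1{24}.
\]
Let $E=\{e\in R:F(e)>0\}$, whose elements we call \emph{edges}. By a \emph{batch} we mean a set $P\cup\{e\}\subseteq X\sqcup E$, where $e=(x,y)$ is an edge and $P$ is a finite subset of $R(x)$ such that
\[
3F(e)\le\sum_{z\in P}D(z,x)\le6F(e).
\]
Lying over the same $R$-class is a countable Borel equivalence relation on $X\sqcup E$. So \eqref{Maximal} provides a maximal disjoint Borel family of batches. A point or an edge belonging to no batch of this family will be called \emph{free}. We split $X$ into four invariant Borel sets, according to the following cases, and show that each of them lies in $\mathcal J$.

\medskip\noindent\textsc{Case 1:} \emph{Classes with no free point.} Put $\psi(z)=y$, where $(x,y)$ is the edge in the batch containing $z$. Then $\psi$ is defined throughout these classes, and
\[
L_\psi(y)\le\sum_{x\in R(y)}6F(x,y)D(x,y)=6F\inn(y)\le\tfrac14 ,
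\]
so \eqref{Contract} applies.

\medskip\noindent\textsc{Case 2:} \emph{Classes with free points but no free edge.} For each point $z$ which is not free, put $\psi(z)=x$, where $(x,y)$ is the edge in its batch. As every edge is used,
\[
L_\psi(x)\ge\sum_{y\in R(x)}3F(x,y)=3 ,
\]
so (\ref{Expand}.i) applies.

\medskip
The remaining classes contain both free points and free edges. For $v$ in such a class, define
\[
a(v)=\sup_zD(z,v),\qquad b(v)=\sup_{(x,y)}F(x,y)D(x,v),
\]
where $z$ and $(x,y)$ range over the free points and the free edges of that class. These are Borel functions with values in $(0,\infty]$. They satisfy $a(v')=a(v)D(v,v')$ and $b(v')=b(v)D(v,v')$.

\medskip\noindent\textsc{Case 3:} \emph{Classes on which $a$ or $b$ is finite.} Let $w=1/a$ where $a$ is finite, and $w=1/b$ otherwise. Then $D(v,v')=w(v)/w(v')$, so \eqref{Cobound} applies.

\medskip\noindent\textsc{Case 4:} \emph{Classes on which $a=b=\infty$.} For each free point $z$, let $\Lambda(z)$ be the sum of $D(u,z)$ over all free points $u\in R(z)$ with $D(u,z)\le1$. We claim that $\Lambda(z)$ is finite. Since $b(z)=\infty$, there is a free edge $e=(x,y)$ with $D(z,x)\le F(e)$. Every $u$ occurring in the sum then satisfies $D(u,x)\le F(e)$. If the sum diverged, we could add such points one at a time until their total $\sum_uD(u,x)$ fell in $[3F(e),4F(e)]$. Together with $e$ they would form a new batch, contradicting maximality. This proves the claim.

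Since $a(z)=\infty$, we may choose in a Borel way a free point $\theta(z)\in R(z)$ such that
\[
D(\theta(z),z)\ge4\Lambda(z).
\]
If $P$ is a nonempty finite subset of $\theta^{-1}(v)$, and $z$ is a heaviest point of $P$, then
\[
\sum_{u\in P}D(u,v)\le\Lambda(z)D(z,v)\le\tfrac14 .
\]
Thus $L_\theta\le\frac14$, and \eqref{Contract} applies with $B$ the set of free points.

\medskip
Therefore $X\in\mathcal J$, which is (ii).
\end{proof}

Let us now recall Miller's terminology \cite{Mil2}. A Borel \emph{compression} of $D$ is an inner map $\varphi:X\to X$ such that $L_\varphi\le1$ and $\{L_\varphi<1\}$ is complete. If $S\subseteq R$ is a Borel equivalence relation on $X$ with finite classes, the \emph{quotient} $D/S$ is the cocycle on $R/S$ which assigns to two $S$-classes the ratio of their masses. The next result is \cite[Theorem 1]{Mil2}, without the hypothesis that $D$ be a coboundary.

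\begin{corollary}\label{MillerProblem}
For every Borel cocycle $D$, exactly one of the following holds:
\begin{enumerate}
\item there is a $D$-quasi-invariant probability measure,
\item there is a finite-to-one Borel compression of $D/S$, for some Borel subequivalence relation $S\subseteq R$ with finite classes.
\end{enumerate}
In \textup{(ii)} one may arrange that, on each $R$-class, either $S$ is trivial or the compression is injective.
\end{corollary}

\begin{proof}
That (ii) excludes (i) is shown in \cite[Section 1]{Mil2}. If (i) fails, let $\varphi$ be an unbalanced map. We again treat invariant Borel pieces separately. Where $L_\varphi\le\frac12$, the map $\varphi$ is itself a finite-to-one compression. On the classes where $L_\varphi\ge2$ and $\varphi$ is injective, $\varphi$ is bijective and $L_{\varphi^{-1}}\le\frac12$. On both pieces we take $S$ to be trivial.

We may thus assume that $L_\varphi\ge2$, and that each class contains a fiber with at least two points. Let $M$ consist of one lightest point from each such fiber, so that $M$ is a complete Borel set. Let $\psi$ be the restriction of $\varphi$ to $X\setminus M$. At most half of the mass of each fiber has been removed, so $L_\psi\ge1$. The sets
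\[
C_n(m)=\psi^{-n}(m),\qquad m\in M,\ n\in\N,
\]
are therefore finite and nonempty, and the mass of $C_{n+1}(m)$ is at least that of $C_n(m)$. They are pairwise disjoint, because a $\psi$-orbit stops as soon as it reaches $M$.

Let the classes of $S$ be these sets and the remaining singletons. Send $C_n(m)$ to $C_{n+1}(m)$, and fix all other $S$-classes. This map is injective, its load is at most 1, and its load at each $C_0(m)$ is zero.
\end{proof}

\section{Infinite measures}\label{InfSect}

We next extend \eqref{Main} to measures which are only required to be finite on a given sequence of sets.

\begin{theorem}\label{MainInfinite}
Let $K_0\subseteq K_1\subseteq\cdots$ be Borel sets whose union is $X$. Then exactly one of the following holds:
\begin{enumerate}
\item there is a nonzero quasi-invariant measure which is finite on every $K_n$,
\item there is a complete Borel set $B$, whose intersection with each class is contained in some $K_n$, such that $R|_B$ admits an unbalanced map.
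\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\mu$ is as in (i) and $B$ is as in (ii). The Borel sets $B_n=\{x\in B:B\cap R(x)\subseteq K_n\}$ are invariant for $R|_B$ and have finite measure. They are null by \eqref{Main}. Hence $\mu(B)=0$, and $\mu=0$ by (\ref{Extend}.ii), a contradiction.

Now suppose that (i) fails. Call an invariant Borel set $Y$ \emph{obstructed} if, for some $n$, the set $K_n$ meets every class in $Y$, and $R|_{K_n\cap Y}$ has no quasi-invariant probability measure. This property passes to invariant Borel subsets. It suffices to cover $X$ by countably many obstructed sets. Indeed, after making them disjoint, we may let $B$ be the union of the corresponding sets $K_n\cap Y$, and apply \eqref{Main} to each of these.

The saturations of the $K_n$ cover $X$. Passing to one of them and renumbering, we may assume that $K_0$ is complete. For $n,j\ge1$, use \eqref{Compare} to choose an invariant Borel set $A_{n,j}$ such that
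\[
1_{K_n}\preceq j1_{K_0}\ \text{ on }A_{n,j},\qquad j1_{K_0}\preceq1_{K_n}\ \text{ on }X\setminus A_{n,j}.
\]
Put $Y_n=X\setminus\bigcup_jA_{n,j}$ for $n\ge1$, and $Y_0=X\setminus\bigcup_{n\ge1}Y_n$.

For $n\geq 1$, a quasi-invariant probability measure on $K_n\cap Y_n$ would extend by (\ref{Extend}.iii) to a quasi-invariant measure $\mu$ living in $Y_n$. Then $j\mu(K_0)\le\mu(K_n)=1$ for all $j$. So $\mu(K_0)=0$ and $\mu=0$, which is absurd. Hence $Y_n$ is obstructed.

Likewise, a quasi-invariant probability measure on $K_0\cap Y_0$ would extend to a quasi-invariant measure $\mu$ living in $Y_0$. We could then choose integers $j_n$ such that the sets $A_n=\bigcup_{j\le j_n}A_{n,j}$ satisfy $\mu(K_0\setminus A_n)<2^{-n-1}$. For the invariant set $A=\bigcap_{n\ge1}A_n$ we would have
\[
\mu(A\cap K_0)\ge\tfrac12,\qquad\mu(A\cap K_n)\le j_n\,\mu(K_0)=j_n .
\]
So $1_A\mu$ would satisfy (i). Hence $Y_0$ is obstructed as well.
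\end{proof}

For a \gap\ on $X$ and an invariant Borel set $Y$, apply this to $R|_Y$, taking for $K_n$ the intersections of $Y$ with an increasing sequence of relatively compact open sets covering $X$. Then (i) asks for a nonzero quasi-invariant Radon measure living in $Y$, and the set $B$ in (ii) meets each class in a relatively compact subset of $X$.

\section{\'Etale groupoids and examples}

Isotropy causes no additional difficulty. The following result applies in particular to conformal measures on generalized Renault-Deaconu groupoids \cite[8.5]{BEFR}. Here quasi-invariance means, as in \cite[4.9]{BEFR}, that
\[
\int\sum_{r(\eta)=x}f(\eta)\,d\mu(x)=\int\sum_{s(\eta)=y}f(\eta)D(\eta)\,d\mu(y),
\]
for all $f\in C_c(\G)$, and hence for all Borel $f\geq0$.

\begin{corollary}\label{Groupoid}
Let $\G$ be a second countable, locally compact, Hausdorff, \'etale groupoid, and let $D:\G\to(0,\infty)$ be a continuous cocycle. Then exactly one of the following holds:
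\begin{enumerate}
\item there is a $D$-quasi-invariant probability measure on $\G^{(0)}$,
\item there is a Borel section $x\mapsto\eta_x$ of the range map, such that $x\mapsto s(\eta_x)$ is finite-to-one and, on each orbit, the function $L(y)=\sum_{x:\,s(\eta_x)=y}D(\eta_x)$ is either everywhere at most $\frac12$ or everywhere at least $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For an invariant Borel set $Y$, taking $f$ to be the characteristic function of $\{\eta_x:x\in Y\}$ gives $\mu(Y)=\int_YL\,d\mu$. So (i) and (ii) exclude each other as before.

Suppose that (i) fails. Let $Y$ be the invariant Borel set of units on whose isotropy group $D$ is nontrivial. By the Lusin-Novikov Theorem we may choose, in a Borel way, an isotropy element $\eta_x$ at each $x\in Y$ with $D(\eta_x)\le\frac12$.

Off $Y$, the cocycle $D$ descends to a Borel cocycle on the orbit equivalence relation. A quasi-invariant probability measure for this relation would be quasi-invariant for $\G$, as one sees by applying \eqref{QI} to $F(x,y)=\sum_{r(\eta)=x,\,s(\eta)=y}f(\eta)$. So \eqref{Main} gives an unbalanced map $\varphi$ on $\G^{(0)}\setminus Y$. It remains to choose $\eta_x$, again in a Borel way, with range $x$ and source $\varphi(x)$.
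\end{proof}

We finish with two examples showing that \eqref{Main} is sharp, even for \gap s. In both of them $U_n=X$ for all $n$, $k_1=\log w$, and $k_n=0$ for $n\ge2$, so that $D(x,y)=w(x)/w(y)$.

\begin{example}
Let $X=\{1,2,\ldots\}$, let $R_n=X\times X$ for $n\ge1$, and let $w(x)=1/x$. There is no quasi-invariant probability measure, because the harmonic series diverges. Every map $\varphi:X\to X$ satisfies $L_\varphi(\varphi(1))\ge1$, so an unbalanced map must have $L_\varphi\ge2$. If it were at most $N$-to-one, then
\[
2\sum_{y=1}^k\frac1y\le\sum_{x:\,\varphi(x)\le k}\frac1x\le\sum_{x=1}^{Nk}\frac1x ,
\]
which is false for large $k$. So the expanding alternative is needed, with fibers of unbounded size.
\end{example}

\begin{example}
Let $X$ be $\{0,1\}^{\N}$ with the zero sequence removed, and let $R_n$ be the relation of agreeing in all coordinates $i\ge n$. Let $\lambda$ be the fair coin measure, and let $\ell(x)$ be the number of initial zeros of $x$. Put $a_0=0$ and $a_{j+1}=(j+1)(a_j+1)$, and define a continuous function $w\ge1$ by
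\[
w(x)=2^{a_j},\qquad\text{if }a_j\le\ell(x)<a_{j+1}.
\]
All partition functions are finite and continuous, so $W_\infty=X$. Each $j$ contributes at least $\frac12$ to $\int w\,d\lambda$, which is therefore infinite. A finite $R$-invariant measure has no atoms, so it is invariant under all coordinate flips and is a multiple of $\lambda$. If $\mu$ were a quasi-invariant probability measure, this would apply to $w^{-1}\mu$, contradicting $\int w\,d\lambda=\infty$. So there is no such $\mu$.

Let $\varphi$ be an unbalanced map. By the zero-one law, one of the two alternatives holds $\lambda$-almost everywhere. Suppose that it is $L_\varphi\ge2$, so that almost all fibers are nonempty. Their average size is 1, by the invariance of $\lambda$, so $\varphi$ is bijective on almost every class. On such a class $w\circ\varphi\le w/2$, which is impossible because $w\ge1$.

Therefore $L_\varphi\le\frac12$ almost everywhere, and hence $w\circ\varphi^n\ge2^n$ almost everywhere. If $\varphi$ were at most $N$-to-one, then for $n=a_j+1$ we would have
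\[
1=\lambda\big(\varphi^{-n}\{w\ge2^n\}\big)\le N^n\lambda\{w\ge2^n\}=N^n2^{-(j+1)n},
\]
which is false for large $j$. So the contracting alternative is needed too, again with fibers of unbounded size.

For the zero potential on the same \gap, $\lambda$ is a quasi-invariant probability measure. Every class is dense and $X$ is not compact, so there is no nonempty compact invariant set. This solution is thus detected by \eqref{Criterion}, but not by \cite[7.7]{BEFR}.
\end{example}

\appendix
\section{Appendix: Standard facts about countable Borel equivalence relations}

Throughout this section $R$ is a Borel equivalence relation with countable classes on a standard Borel space $X$, and $D$ is a Borel cocycle on $R$.

\begin{theorem}[{Feldman and Moore \cite[Theorem 1]{FM}}]\label{FM}
There are Borel bijections $\gamma_0,\gamma_1,\ldots$ of $X$ such that $R(x)=\{\gamma_nx:n\in\N\}$, for every $x$.
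\end{theorem}

It follows that saturations of Borel sets are Borel, and that sums and suprema of Borel functions over classes are Borel. Whenever we choose a point of $R(x)$ satisfying a Borel condition, we take the first one in the sequence $\{\gamma_nx\}_n$. The fiber of an inner map over $x$ is enumerated in the same order. All such choices are Borel. In particular, every complete Borel set $B$ is the range of an \emph{inner retraction}, that is, an inner map $p:X\to B$ which fixes $B$ pointwise.

In \eqref{Groupoid} we also use the Lusin-Novikov Theorem \cite[18.10]{Kec}: a countable-to-one Borel map between standard Borel spaces has Borel range, and admits a Borel section over its range.

\begin{lemma}[{Kechris and Miller \cite[7.3]{KM}}]\label{Maximal}
Let $\Phi$ be a Borel family of nonempty finite sets, each contained in a single class. Then $\Phi$ has a pairwise disjoint Borel subfamily whose union meets every member of $\Phi$.
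\end{lemma}

\begin{theorem}[{Nadkarni \cite{Nad}; Becker and Kechris \cite[4.3.1]{BK}}]\label{Nadkarni}
If $R$ has no invariant probability measure, then there is a Borel injection $\theta:X\to X$ mapping each class onto a proper subset of itself.
\end{theorem}

\begin{lemma}\label{Extend}
Let $B$ be a complete Borel set.
\begin{enumerate}
\item A $\sigma$-finite measure $\mu$ is quasi-invariant if and only if $\mu(\gamma_nA)=\int_AD(\gamma_nz,z)\,d\mu(z)$, for all $n$ and all Borel sets $A$.
\item If $\mu$ is quasi-invariant and $\mu(B)=0$, then $\mu=0$.
\item Every measure $\nu$ on $B$ which is quasi-invariant for $R|_B$ extends to a quasi-invariant measure on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (i) is \eqref{QI} for the characteristic function of $\{(\gamma_nz,z):z\in A\}$, and every Borel $F\geq0$ is a countable positive combination of such functions. This proves (i), and (ii) follows because $X=\bigcup_n\gamma_nB$.

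For (iii), let $p:X\to B$ be an inner retraction, and define $\mu$ by
\[
\int_Xf\,d\mu=\int_B\ \sum_{x\in p^{-1}(b)}f(x)D(x,b)\,d\nu(b).
\]
This measure extends $\nu$. It is $\sigma$-finite because $X$ is a countable union of Borel sets $A$ such that $p$ is injective on $A$, the function $D(x,p(x))$ is bounded on $A$, and $\nu(p(A))<\infty$. Given $F$, define $G$ on $R|_B$ by
\[
G(b,b')=\sum_{x\in p^{-1}(b)}\ \sum_{y\in p^{-1}(b')}F(x,y)D(x,b).
\]
The cocycle identity gives $\int F\out\,d\mu=\int G\out\,d\nu$ and $\int F\inn\,d\mu=\int G\inn\,d\nu$. So $\mu$ is quasi-invariant.
\end{proof}

\end{document}
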